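\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of the volume growth formula]{A short proof of the volume growth formula for non-negatively curved three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Chan--Lee--Li states that a complete metric on $\mathbb{R}^3$ with non-negative sectional curvature has asymptotic volume ratio $1-\alpha/8\pi$ if the upper limit $\alpha$ of its scaling invariant integral of scalar curvature is less than $8\pi$. We give a short proof of this theorem, and of the more general limit formula of Hu and Xu. The main step is to show that the radial Ricci curvature is negligible at infinity. We obtain this from one integration by parts, which is linear in the Hessian of a smoothed Busemann function.
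\end{abstract}

\maketitle

\section{Introduction}

Consider a complete, connected, non-compact Riemannian manifold $(M^n,g)$ with $\sec\geq 0$. By the soul theorem of Cheeger--Gromoll \cite{CG}, it is a vector bundle over a compact manifold, and one expects its total curvature to be restricted along with its topology. For surfaces this is the inequality of Cohn-Vossen \cite{CV}. In higher dimensions, Petrunin \cite{Pet} bounded $r^{2-n}\int_{B_g(x_0,r)}\scal\dvol_g$ by a constant depending only on $n$. There is no such bound if one assumes only $\Ric\geq 0$, see \cite{Cheng,HZ,XuCollapse}.

When $n=3$, the asymptotic value of this integral is tied to the asymptotic volume ratio
\[
\AVR(g):=\lim_{r\to+\infty}\frac{\Vol_g(B_g(x_0,r))}{\frac{4\pi}{3}r^3},
\]
which exists by the Bishop--Gromov theorem. Xu \cite{XuPole} found the value $8\pi(1-\AVR(g))$ for manifolds with $\Ric\geq0$ and a pole. Guided by results in K\"ahler geometry, Chan--Lee--Li arrived at the following statement, in which no pole is required.

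\begin{thm}[{\cite[Theorem 1.2]{CLL}}]\label{thm:main}
Let $g$ be a complete metric on $\mathbb{R}^3$ with $\sec(g)\geq0$, and assume that for some point $x_0$,
\[
\alpha:=\limsup_{r\to+\infty}\frac1r\int_{B_g(x_0,r)}\scal\dvol_g<8\pi .
\]
Then $g$ has Euclidean volume growth, and $\AVR(g)=1-\dfrac{\alpha}{8\pi}$.
\end{thm}

The threshold is optimal, since a capped half-cylinder has $\alpha=8\pi$ and linear volume growth. Hu and Xu independently computed the limit with no assumption on $\alpha$ or on the topology.

\begin{thm}[{\cite[Theorem 1.1]{Hu}, \cite[Theorem 4.2]{XuSharp}}]\label{thm:limit}
Let $(M^3,g)$ be complete, connected and non-compact, with $\sec(g)\geq 0$. Then for every $x_0\in M$,
\[
\lim_{r\to+\infty}\frac1r\int_{B_g(x_0,r)}\scal\dvol_g=8\pi\big(\chi(M)-\AVR(g)\big).
\]
\end{thm}

The purpose of this note is to give a short proof of both theorems. They imply that on $\mathbb{R}^3$, Euclidean volume growth is equivalent to average quadratic curvature decay, as in \cite[Corollary 1.3]{CLL}. For a higher dimensional version of this equivalence, proved by Ricci flow, see \cite{CL}.

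\begin{cor}\label{cor:dich}
A complete metric $g$ on $\mathbb{R}^3$ with $\sec(g)\geq0$ has $\AVR(g)>0$ if and only if $r^2\fint_{B_g(x_0,r)}\scal\dvol_g$ stays bounded as $r\to+\infty$.
\end{cor}

We first recall the earlier arguments. Chan--Lee--Li work on the non-smooth sub-level sets of the Busemann function. They use Bujalo's inequality for convex bodies \cite{Buj}, a Minkowski inequality, and the Green function asymptotics of \cite{CXZ}. As written, both their convex body argument and \cite[Proposition 4.1]{CLL} give the inequality $\alpha\geq8\pi(1-\AVR(g))$. The reverse inequality is supplied by \cite{Hu,XuSharp}.

Hu and Xu replace the Busemann function by a smooth, almost convex function $f$, and apply the Gauss--Bonnet theorem on its level sets. The difficulty is then to show that $\Ric(\nu,\nu)$, where $\nu=\nabla f/|\nabla f|$, contributes nothing in the limit. Hu first finds the asymptotics of the area of the level sets and of the integrated determinant of their second fundamental form. This takes a second smoothing, of the distance function, a determinant inequality, a Bochner formula on the level sets, and averaged boundary estimates. Xu treats all dimensions. As outlined in the introduction of \cite{XuSharp}, he derives an almost monotonicity formula by testing the Hessian comparison against a corrected tensor on the level sets, and then removes the Ricci term by averaged Hessian comparisons.

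We keep the framework of these two papers. The function $f$, the topology of its level sets and the control of the negative part of their Gauss curvature can be found in \cite{Hu}, and the level set identity \eqref{eqn:scal} was already used in \cite{Pet}. Testing the weak Hessian comparison against a non-negative tensor, and summing over dyadic annuli, both occur in \cite{XuSharp}.

Our simplification is to estimate the Ricci term first and directly, in Proposition~\ref{prop:Ric}. The ambient tensor $\Delta f\cdot g-\nabla^2f$ is almost non-negative, and its divergence is exactly $-\Ric(\nabla f,\cdot)$. Testing the Hessian comparison against it bounds the Ricci term by an expression which is \emph{linear} in $\nabla^2 f$, and which after a blow-down converges to the integral of a total derivative. Thus we never evaluate the integral of a quadratic expression in the second fundamental form. We also need no second smoothing, no monotonicity formula, no asymptotics for individual level sets, and no a priori bound on the curvature integral. The underlying identity is the classical polarized Bochner formula, which Lebedeva--Petrunin \cite{LP} have applied to semi-concave functions in their study of weak convergence of curvature.

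\subsection*{Disclosure on AI assistance} The argument and the text of this note were produced by an AI model.

\section{Smoothing of Busemann function}

From now on $(M^3,g)$ and $x_0$ are as in Theorem~\ref{thm:limit}. We write $\rho:=d_g(x_0,\cdot)$ and $V:=\AVR(g)$, and all geodesics have unit speed. In this section we construct the function $f$. We start by listing the four classical facts that the proof uses, besides the theorems of Gauss--Bonnet and Bishop--Gromov.

\begin{enumerate}
\item[(a)] (Cheeger--Gromoll \cite{CG}.) For a ray $\gamma$, the quantity $s-d_g(\gamma(s),x)$ is non-decreasing in $s$. Its limit $b_\gamma(x)$ as $s\to+\infty$ is a convex, $1$-Lipschitz function of $x$.

\item[(b)] (Toponogov, see \cite{CE}.) If $\gamma_1,\gamma_2:[0,L]\to M$ are minimizing geodesics starting at $x_0$, then $d_g(\gamma_1(L),\gamma_2(L))\leq L|\gamma_1'(0)-\gamma_2'(0)|$.

\item[(c)] (Greene--Wu \cite[Propositions 2.2 and 2.3]{GW}.) If $b$ is a convex Lipschitz function on $M$ and $\delta$ is a positive continuous function, then there is $f\in C^\infty(M)$ with $|f-b|<\delta$ and $\nabla^2f>-\delta g$.

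\item[(d)] (Hessian comparison, see \cite{MMU}.) We have $\nabla^2(\rho^2/2)\leq g$ in the sense of distributions. That is, for every smooth, compactly supported, symmetric $2$-tensor $P\geq0$,
\begin{equation}\label{eqn:Hess}
-\int_M\rho\cdot(\dv P)(\nabla\rho)\dvol_g\leq\int_M\tr P\dvol_g .
\end{equation}
\end{enumerate}
Fact (d) is the usual comparison off the cut locus, combined with the local semi-concavity of $\rho^2$, which makes the singular part of its Hessian non-positive.

\begin{lma}\label{lma:f}
There is $f\in C^\infty(M)$ with $\nabla^2f\geq-(1+\rho)^{-2}g$ such that, uniformly as $\rho\to+\infty$,
\[
f/\rho\to1,\qquad|\nabla f|\to1,\qquad|\nabla f-\nabla\rho|\to0 .
\]
The last limit is taken off the cut locus of $x_0$, which has measure zero.
\end{lma}

\begin{proof}
Let $b:=\sup_\gamma b_\gamma$, where $\gamma$ runs over the rays from $x_0$. By (a), $b$ is convex and $1$-Lipschitz, and $b\leq\rho$. Suppose $L_i:=\rho(x_i)\to+\infty$. Along a subsequence, minimizing geodesics $\gamma_i$ from $x_0$ to $x_i$ converge to a ray $\gamma$, and (a) and (b) give
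\[
b(x_i)\geq L_i-d_g(\gamma(L_i),x_i)\geq L_i\big(1-|\gamma_i'(0)-\gamma'(0)|\big)=L_i(1-o(1)).
\]
Hence $b/\rho\to1$. We take $f$ from (c) with $\delta=(1+\rho)^{-2}$, so that $f/\rho\to 1$ as well.

Now let $L:=\rho(x)$ be large, let $v\in T_xM$ be a unit vector, and put $y:=\exp_x(Lv/2)$. Along this geodesic we have $L/2\leq\rho\leq 3L/2$, so Taylor's formula gives
\[
\frac L2\langle\nabla f(x),v\rangle\leq f(y)-f(x)+\frac12=\rho(y)-\rho(x)+o(L).
\]
Since $\rho(y)-\rho(x)\leq L/2$ for every $v$, we get $|\nabla f(x)|\leq1+o(1)$. If $v$ points along a minimizing geodesic to $x_0$, then $\rho(y)-\rho(x)=-L/2$, and so $\langle\nabla f(x),v\rangle\leq-1+o(1)$. For this $v$ it follows that $|\nabla f(x)+v|\to0$. This proves both gradient limits, because $v=-\nabla\rho$ off the cut locus.
\end{proof}

\begin{lma}\label{lma:Euler}
For all large $t$, the level set $\{f=t\}$ is a smooth closed surface with Euler characteristic $2\chi(M)$.
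\end{lma}

\begin{proof}
By Lemma~\ref{lma:f}, $f$ is an exhaustion function with no critical points outside a compact set. So for large $t$, the set $\{f\leq t\}$ is a compact manifold with boundary, and the gradient flow deformation retracts $M$ onto it. Its double is a closed three-manifold, whose Euler characteristic is $0=2\chi(M)-\chi(\{f=t\})$.
\end{proof}

\section{A linear estimate for the radial Ricci curvature}\label{sec:Ric}

In this section we show that the radial Ricci curvature is negligible at large scales. For $r>0$ we put
\[
g_r:=r^{-2}g,\qquad f_r:=f/r,\qquad\rho_r:=\rho/r .
\]
\emph{Until the end of the proof of Proposition~\ref{prop:annulus}, we work with these rescaled objects and omit the index $r$.} Integrals over $M$ are taken with respect to the rescaled volume. All limits, and the symbols $o(1)$ and $O(1)$, refer to $r\to+\infty$ with the test functions fixed.

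By a \emph{shell} we mean a set $\{a_1\leq f\leq a_2\}$, where $0<a_1<a_2$ do not depend on $r$. After rescaling, the Hessian bound in Lemma~\ref{lma:f} gives $\nabla^2f\geq-r^{-1}\rho^{-2}g$. Put $\e:=r^{-1/2}$ and $\nu:=\nabla f/|\nabla f|$. On each shell we then have, uniformly and for large $r$,
\begin{equation}\label{eqn:shell}
\nabla^2f\geq-\e g,\qquad\rho-f\to0,\qquad|\nabla f|\to1,\qquad|\nabla\rho-\nu|\to0,
\end{equation}
where the last limit again holds off the cut locus. Since $f/\rho\to1$ at infinity, the definition of $V$ gives $\Vol\{f\leq t\}\to\frac{4\pi}3Vt^3$ for every $t>0$. Therefore shells have bounded volume, and
\begin{equation}\label{eqn:vol}
\int_Mh(f)\to4\pi V\int_0^\infty t^2h(t)\,dt\qquad\text{for all }h\in C_c(0,\infty).
\end{equation}

We denote the second fundamental form and the mean curvature of the level sets of $f$ by
\[
A:=|\nabla f|^{-1}\,\nabla^2f|_{\nu^\perp},\qquad H:=\tr A=\dv\nu .
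\]

\begin{lma}\label{lma:linear}
For every $h\in C_c^\infty(0,\infty)$,
\[
\lim_{r\to+\infty}\int_Mh(f)\,\Delta f=\lim_{r\to+\infty}\int_Mh(f)\,H=8\pi V\int_0^\infty t\,h(t)\,dt .
\]
Moreover, the integrals of $|\nabla^2f|$, $|A|$ and $|H|$ over any shell are $O(1)$.
\end{lma}

\begin{proof}
By the divergence theorem, the two integrals equal $-\int_Mh'(f)|\nabla f|^2$ and $-\int_Mh'(f)|\nabla f|$ respectively. By \eqref{eqn:shell} and \eqref{eqn:vol}, both converge to
\[
-4\pi V\int_0^\infty t^2h'(t)\,dt=8\pi V\int_0^\infty t\,h(t)\,dt .
\]
The norm of the non-negative tensor $\nabla^2f+\e g$ is at most its trace, so $|\nabla^2f|\leq\Delta f+5\e$ on shells. Integrating this against $h(f)$, where $h\geq0$ and $h=1$ on $[a_1,a_2]$, bounds the integral of $|\nabla^2 f|$ over $\{a_1\leq f\leq a_2\}$. The bounds for $A$ and $H$ follow since $|\nabla f|\to1$.
\end{proof}

The next proposition is the main step.

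\begin{prop}\label{prop:Ric}
For every non-negative $\phi\in C_c^\infty(0,\infty)$,
\[
0\leq\int_M\phi(f)\,\Ric(\nu,\nu)\leq o(1)\left(1+\int_M\phi(f)\,\scal\right).
\]
\end{prop}

\begin{proof}
Consider the tensor
\[
S:=(\Delta f+2\e)\,g-\nabla^2f .
\]
If $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $\nabla^2f$, then those of $S$ are $\lambda_i+\lambda_j+2\e$ with $i<j$. So $S\geq0$ on each shell for large $r$, by \eqref{eqn:shell}. The definition of $S$ and the Ricci identity $\dv\nabla^2f=d\Delta f+\Ric(\nabla f,\cdot)$ give
\[
\tr S=2\Delta f+6\e,\qquad S(\nu,\nu)=|\nabla f|H+2\e,\qquad\dv S=-\Ric(\nabla f,\cdot).
\]
Put $\psi(t):=\phi(t)/t$. Applying \eqref{eqn:Hess} to $P=\psi(f)S$, we obtain
\begin{equation}\label{eqn:key}
\int_M\psi(f)\,\rho\,\Ric(\nabla f,\nabla\rho)\leq\int_M\Big(\psi(f)\tr S+\psi'(f)\,\rho\,S(\nabla f,\nabla\rho)\Big).
\end{equation}

By \eqref{eqn:shell}, almost everywhere on a shell containing the support of $\phi(f)$,
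\[
\big|\rho\,S(\nabla f,\nabla\rho)-fH\big|\leq o(1)\big(1+|\nabla^2f|\big).
\]
Hence Lemma~\ref{lma:linear} shows that the right hand side of \eqref{eqn:key} equals
\[
\int_M\Big(2\psi(f)\Delta f+f\psi'(f)H\Big)+o(1)=8\pi V\int_0^\infty\big(2t\psi+t^2\psi'\big)\,dt+o(1).
\]
This is $o(1)$, because $2t\psi+t^2\psi'=(t^2\psi)'$.

On the left hand side of \eqref{eqn:key}, we use \eqref{eqn:shell} and $0\leq\Ric\leq\scal\cdot g$ to get
\[
\psi(f)\,\rho\,\Ric(\nabla f,\nabla\rho)\geq\phi(f)\big(\Ric(\nu,\nu)-o(1)\,\scal\big)
\]
almost everywhere. The proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:limit}}

In this section we combine Proposition~\ref{prop:Ric} with the Gauss--Bonnet theorem. Put $c:=8\pi(\chi(M)-V)$. We first compute the limit on shells, keeping the conventions of Section~\ref{sec:Ric}.

\begin{prop}\label{prop:annulus}
For every non-negative $\phi\in C_c^\infty(0,\infty)$,
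\[
\lim_{r\to+\infty}\int_M\phi(f)\,\scal=c\int_0^\infty\phi(t)\,dt .
\]
\end{prop}

\begin{proof}
Let $K$ be the Gauss curvature of the level sets of $f$. The Gauss equation and the Ricci identity give
\begin{align*}
2K&=\scal-2\Ric(\nu,\nu)+H^2-|A|^2,\\
\dv(\nabla_\nu\nu)&=\nu(H)+|A|^2+\Ric(\nu,\nu).
\end{align*}
In the second line we used $\tr(\nabla\nu\circ\nabla\nu)=|A|^2$, which holds because $\nabla\nu$ takes values in $\nu^\perp$. Since $\dv(H\nu)=\nu(H)+H^2$, it follows that
\begin{equation}\label{eqn:scal}
\scal=2K-\dv(H\nu-\nabla_\nu\nu)+\Ric(\nu,\nu).
\end{equation}
We multiply by $\phi(f)$ and integrate by parts. As $\nabla_\nu\nu\perp\nabla f$, the integral $I_r:=\int_M\phi(f)\,\scal$ satisfies
\begin{equation}\label{eqn:three}
I_r=2\int_M\phi(f)K+\int_M\phi'(f)|\nabla f|H+\int_M\phi(f)\,\Ric(\nu,\nu).
\end{equation}

For the first term, the co-area formula, the Gauss--Bonnet theorem and Lemma~\ref{lma:Euler} give, for large $r$,
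\begin{equation}\label{eqn:GB}
2\int_M\phi(f)K|\nabla f|=8\pi\chi(M)\int_0^\infty\phi\,dt .
\end{equation}
By \eqref{eqn:shell}, both eigenvalues of $A$ are at least $-2\e$. Together with $\sec\geq0$, this gives $K\geq\det A\geq-2\e|A|$, and so $|K|\leq K+4\e|A|$. Thus $\int_M\phi(f)|K||\nabla f|=O(1)$ by \eqref{eqn:GB} and Lemma~\ref{lma:linear}. Since $|\nabla f|\to1$ uniformly, deleting the factor $|\nabla f|$ from \eqref{eqn:GB} changes its left hand side by $o(1)$.

By Lemma~\ref{lma:linear} and $|\nabla f|\to1$, the second term in \eqref{eqn:three} converges to
\[
8\pi V\int_0^\infty t\,\phi'\,dt=-8\pi V\int_0^\infty\phi\,dt .
\]
Applying Proposition~\ref{prop:Ric} to the third term, we conclude that
\[
\left|I_r-c\int_0^\infty\phi\,dt\right|\leq o(1)\,(1+I_r).
\]
Each $I_r$ is finite and non-negative. So this inequality shows first that $I_r=O(1)$, and then that $I_r$ has the stated limit.
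\end{proof}

It remains to pass from shells to balls.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We return to the original metric $g$ and put $F(r):=\int_{B_g(x_0,r)}\scal\dvol_g$. By scaling,
\[
\frac{F(r)-F(r/2)}r=\int_{\{1/2\leq\rho_r<1\}}\scal(g_r)\dvol_{g_r}.
\]
Take $\phi_\pm\in C_c^\infty(0,\infty)$ with values in $[0,1]$, such that $\phi_-$ is supported in $(\frac12,1)$ and $\phi_+=1$ near $[\frac12,1]$. Since $f/\rho\to1$ at infinity, the indicator function of $\{1/2\leq\rho_r<1\}$ lies between $\phi_-(f_r)$ and $\phi_+(f_r)$ for large $r$. Both integrals $\int_0^\infty\phi_\pm\,dt$ can be made arbitrarily close to $\frac12$. Hence $\scal\geq0$ and Proposition~\ref{prop:annulus} give
\[
\lim_{r\to+\infty}\frac{F(r)-F(r/2)}r=\frac c2 .
\]

Given $\delta>0$, choose $s_0>0$ such that $|F(s)-F(s/2)-cs/2|\leq\delta s$ for all $s\geq s_0$. Summing this over $s=r,r/2,r/4,\dots$ for as long as $s\geq s_0$, we find
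\[
|F(r)-cr|\leq2\delta r+F(s_0)+|c|s_0 .
\]
Dividing by $r$, and letting $r\to+\infty$ and then $\delta\to0$, we obtain $F(r)/r\to c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\chi(\mathbb{R}^3)=1$, Theorem~\ref{thm:limit} gives $\alpha=8\pi(1-\AVR(g))$. Hence $\AVR(g)=1-\alpha/8\pi$, and this is positive because $\alpha<8\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
We have
\[
r^2\fint_{B_g(x_0,r)}\scal\dvol_g=\frac{r^3}{\Vol_g(B_g(x_0,r))}\cdot\frac{F(r)}r .
\]
By Theorem~\ref{thm:limit}, this tends to $6(1-V)/V$ if $V>0$, and to $+\infty$ if $V=0$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:Ric} is needed only for the upper bound on the curvature integral. If one simply discards the non-negative last term of \eqref{eqn:three}, the same argument gives $\liminf_{r\to+\infty}F(r)/r\geq c$. This already yields the Euclidean volume growth in Theorem~\ref{thm:main}.
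\end{rem}

\end{document}
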